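\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\err}{\mathcal{O}(N^{-1})}
\numberwithin{equation}{section}

\title[Closed universes that never recollapse]{Constructing closed universes with non-negative pressures that never recollapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Formulated in terms of energy conditions, the closed-universe recollapse conjecture says that a spacetime with Cauchy surface $\Sp^3$ or $\Sp^2\times\Sp^1$ has finite lifetime if it satisfies the Dominant Energy Condition and has non-negative pressures. Lin and Wald confirmed it for Bianchi IX spacetimes, and Burnett confirmed it in spherical symmetry.

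This paper shows that the statement is false in general. In one step of our second construction, we adapt the collar technique of Mantoulidis and Schoen, as developed by Cabrera Pacheco, Cederbaum, Gehring, and Pe\~nuela Diaz, to Lorentzian metrics. On $\Sp^3$, on $\Sp^2\times\Sp^1$, and on all lens spaces, we obtain smooth spacetimes which satisfy both conditions and in which every causal geodesic is future complete. On every closed $3$-manifold, we also obtain spacetimes of infinite lifetime whose principal pressures are positive and add up to less than the energy density. None of these spacetimes has a maximal Cauchy surface. The vacuum case of the conjecture is not decided here.
\end{abstract}

\maketitle

\section{Introduction and Results}

A closed Friedmann universe filled with dust or radiation expands, reaches a largest size, and collapses again after a finite time. The \emph{closed-universe recollapse conjecture}, which goes back to Marsden and Tipler \cite{MT}, Barrow and Tipler \cite{BT}, and Barrow, Galloway, and Tipler \cite{BGT}, asserts that this is due to topology and not to symmetry. Its weakest form says that
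\begin{align}\label{eq:life}
\sup\{\operatorname{length}(c): c\text{ is a timelike curve in }M\}<\infty
\end{align}
for every spacetime $M$ with Cauchy surface $\Sp^3$ or $\Sp^2\times\Sp^1$ that contains only ordinary matter. Stronger forms ask for a maximal Cauchy surface and for a final singularity that no observer escapes.

The meaning of ``ordinary'' matters. There are ever-expanding closed Friedmann universes with negative pressure which satisfy the Strong and the Dominant Energy Conditions \cite{BGT}, and Calogero and Heinzle \cite{CH} found ever-expanding anisotropic models satisfying the Strong Energy Condition. For this reason one assumes the Dominant Energy Condition together with non-negativity of the pressures. Under such assumptions, Lin and Wald \cite{LW1,LW2} proved that Bianchi IX spacetimes cannot expand forever, and Burnett \cite{B1,B2} proved \eqref{eq:life} for all spherically symmetric spacetimes. To the best of our knowledge, the general case has remained open.

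One of our tools comes from a different part of mathematical relativity. To compute the Bartnik mass of horizons, Mantoulidis and Schoen \cite{MS} turned a path of metrics $g(t)$ with \emph{fixed volume form} into a collar $v^2dt^2+F(t)^2g(t)$. All the expansion then sits in the factor $F$, and a large lapse $v$ makes the deformation of $g(t)$ harmless for the energy condition. The collar is finally joined to a model end by modifying a profile function of one variable. Cabrera Pacheco, Cederbaum, Gehring, and Pe\~nuela Diaz \cite{CCGP} gave a unified version of this scheme. For other developments and applications, see \cite{LM,HW}.

Here we run such a collar in a timelike direction and use it to prescribe the early universe in our second theorem. Our main result disproves \eqref{eq:life} and says that there need not be any future singularity at all.

\begin{theorem*}[Future Complete Closed Universes]
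Let $\Sigma$ be $\Sp^3$, a lens space, or $\Sp^2\times\Sp^1$. There is a smooth, globally hyperbolic spacetime with Cauchy surface $\Sigma$ which satisfies the Dominant Energy Condition, has non-negative pressures, and in which every causal geodesic is future complete.
\end{theorem*}

The cosmological constant is zero throughout. The second result shows that \eqref{eq:life} cannot be rescued by making the energy conditions strict, by adding the trace condition, by changing the topology, or by requiring an isotropic big bang.

\begin{theorem*}[Infinite Lifetime with Prescribed Beginning]
Let $(\Sigma,g_o)$ be any closed, connected Riemannian $3$-manifold. There is a smooth, globally hyperbolic spacetime with Cauchy surface $\Sigma$ such that
\begin{enumerate}[label=(\roman*)]
\item the energy density $\rho$ and the principal pressures $p_i$ satisfy $p_i>0$ and $p_1+p_2+p_3<\rho$ everywhere,
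\item the past of some Cauchy surface is isometric to $((0,t_o)\times\Sigma,\,-dt^2+t^{8/7}g_o)$,
\item all causal geodesics through a certain non-empty open set are future complete.
\end{enumerate}
\end{theorem*}

If $g_o$ is round, the early universe in (ii) is exactly a closed Friedmann model. In both theorems, the stress-energy tensor is defined by the Einstein equations and is restricted only by energy conditions, as in \cite{LW2,B2}. We make no claim about vacuum or about any particular matter model.

The heart of the proof is a collar whose cross-sections are flat tori. Their shape is corrugated, at fixed area form, on finer and finer scales. The resulting negative spatial curvature accelerates the expansion in the direction normal to the tori, so that light can cross only a bounded comoving distance in infinite time. The middle of the collar thus never learns how the universe closes up.

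Several ingredients have antecedents. Each slope of the corrugation resembles the Bianchi $\mathrm{VI}_0$ solutions of Collins \cite{Col}, which just fail to have event horizons. Corrugating is an idea of Nash \cite{Nash}. Event horizons were used to hide the spatial topology by Ringstr\"om \cite{Rin}, in the presence of a positive scalar field potential. That the Strong Energy Condition alone permits horizons in one direction is known from homogeneous examples, see Galloway and Ling \cite{GL}.

Section~\ref{sec:prelim} fixes the energy conditions and provides curvature formulas. The collars are built in Section~\ref{sec:collar}, and Section~\ref{sec:glue} explains how to close them off. Both theorems are proved in Section~\ref{sec:main}. Section~\ref{sec:appl} treats maximal hypersurfaces.

\section{Preliminaries}\label{sec:prelim}

A \emph{spacetime} $(M,\gamma)$ is a smooth, connected, time-oriented Lorentzian $4$-manifold. We identify its Einstein tensor $G=\Ric-\frac12(\tr_\gamma\Ric)\gamma$ with the stress-energy tensor.

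\subsection{Energy Conditions and the Recollapse Conjecture}

\begin{definition}[Ordinary and Strictly Ordinary Spacetimes]
A spacetime satisfies the \emph{Dominant Energy Condition} if $G(Y,Z)\geq0$ for all future causal vectors $Y,Z$. It has \emph{non-negative pressures} if $G(Y,Y)\geq0$ for all spacelike $Y$. We call it \emph{ordinary} if both conditions hold. We call it \emph{strictly ordinary} if at each point there is an orthonormal frame in which $G=\operatorname{diag}(\rho,p_1,p_2,p_3)$ with $p_i>0$ and $p_1+p_2+p_3<\rho$.
\end{definition}

A diagonal $G$ is ordinary precisely when $0\leq p_i\leq\rho$. By simultaneous diagonalization, being strictly ordinary means that $G$ is positive definite with $\tr_\gamma G<0$, so this is an open condition. Both notions are invariant under scaling. For every orthonormal frame with $e_0$ timelike, an ordinary spacetime has
\begin{align}\label{eq:SEC}
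2\Ric(e_0,e_0)=\sum_{i=0}^3G(e_i,e_i)\geq G(e_0,e_0)\geq0,
\end{align}
so it also satisfies the Strong Energy Condition.

\begin{conjecture}[Closed-Universe Recollapse, in the form studied in \cite{B2}]\label{conj}
Every ordinary, globally hyperbolic spacetime with Cauchy surface $\Sp^3$ or $\Sp^2\times\Sp^1$ satisfies \eqref{eq:life}.
\end{conjecture}

\subsection{Spacetimes Foliated by Flat Tori}

We mostly work with metrics of the polarized Gowdy form \cite{Gow}
\begin{align}\label{eq:ansatz}
\gamma=e^{2\eta}(-d\tau^2+dx^2)+e^{2\sigma}\left(e^{2\alpha}dy^2+e^{-2\alpha}dz^2\right),
\end{align}
where $\eta,\sigma,\alpha$ depend on $(\tau,x)$ and $\partial_\tau$ is future directed. The coordinates $y,z$ have period $2\pi$ unless stated otherwise. The metrics in the last bracket all have the same area form, so the area of the tori is governed by $R:=e^{2\sigma}$ alone. We write $\partial_\pm=\partial_\tau\pm\partial_x$, $f_\pm=\partial_\pm f$, and $\Box=\partial_+\partial_-=\partial_\tau^2-\partial_x^2$. The unit vectors along $\partial_y,\partial_z$ are denoted by $e_y,e_z$.

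\begin{lemma}[Einstein Tensor]\label{lem:G}
In the frame $\partial_+,\partial_-,e_y,e_z$, all components of $G$ vanish except possibly
\begin{align*}
G_\pm&:=G(\partial_\pm,\partial_\pm)=4\eta_\pm\sigma_\pm-2\sigma_{\pm\pm}-2\sigma_\pm^2-2\alpha_\pm^2,\\
D&:=G(\partial_+,\partial_-)=\Box R/R=2\Box\sigma+4\sigma_+\sigma_-,\\
P_y&:=e^{2\eta}G(e_y,e_y)=P+Q,\qquad P_z:=e^{2\eta}G(e_z,e_z)=P-Q,
\end{align*}
where
\begin{align*}
P=-\Box\eta-\Box\sigma-\sigma_+\sigma_--\alpha_+\alpha_-,\qquad Q=\Box\alpha+\sigma_+\alpha_-+\sigma_-\alpha_+.
\end{align*}
If $\alpha=\sigma$, so that $\gamma=e^{2\eta}(-d\tau^2+dx^2)+R^2dy^2+dz^2$, then
\begin{align}\label{eq:product}
RG_\pm=2\eta_\pm R_\pm-R_{\pm\pm},\qquad P_y=-\Box\eta,\qquad P_z=P_y-D.
\end{align}
\end{lemma}

\begin{proof}
Write $\gamma=q+F_1^2dy^2+F_2^2dz^2$ with $F_1=e^{\sigma+\alpha}$ and $F_2=e^{\sigma-\alpha}$. Let $K_q$, $\nabla$, $\Delta$ be the Gaussian curvature, connection, and Laplacian of $q$. By the warped product formulas, the Ricci tensor has no mixed components, it equals $K_qq-\sum_i\nabla^2F_i/F_i$ on the base, and
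\[
\Ric(e_y,e_y)=-\frac{\Delta F_1}{F_1}-\frac{q(\nabla F_1,\nabla F_2)}{F_1F_2}.
\]
The formula for $e_z$ is symmetric. Hence $G(e_y,e_y)=-K_q+\Delta F_2/F_2$ and $\tr_qG=\Delta R/R$, while $G=-\sum_i\nabla^2F_i/F_i$ on null vectors of the base. Now insert $K_q=e^{-2\eta}\Box\eta$, $\Delta=-e^{-2\eta}\Box$, $\nabla_{\partial_\pm}\partial_\pm=2\eta_\pm\partial_\pm$, and $D=-e^{2\eta}\tr_qG$.
\end{proof}

\begin{lemma}[Energy Conditions in Toroidal Symmetry]\label{lem:crit}
Suppose that $G_\pm>0$ and set $S:=\sqrt{G_+G_-}$. Then, in a suitable orthonormal frame,
\[
e^{2\eta}G=\operatorname{diag}\left(\tfrac12(S+D),\tfrac12(S-D),P_y,P_z\right).
\]
In particular, $\gamma$ is ordinary if $0\leq D\leq S$ and $0\leq P_y,P_z\leq\frac12(S+D)$. It is strictly ordinary if $D<S$ and $|Q|<P<D/2$.
\end{lemma}

\begin{proof}
Replace $\partial_\pm$ by $a^{\pm1}\partial_\pm$, where $a=(G_-/G_+)^{1/4}$. This boost preserves $D$ and turns both $G_+$ and $G_-$ into $S$.
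\end{proof}

\begin{lemma}[Completeness in Finite Conformal Time]\label{lem:complete}
Consider \eqref{eq:ansatz} on a subset of $\{-1<\tau<0\}$. Assume that $\eta+b\log|\tau|$ is bounded for some constant $b\geq1$, that $\sigma\pm\alpha$ are bounded below, and that $|\eta_\tau|+|\sigma_\tau|+|\alpha_\tau|\leq C/|\tau|$. Then every causal geodesic in this set along which $\tau\to0$ is future complete.
\end{lemma}

\begin{proof}
Let $\lambda\mapsto c(\lambda)$ be the geodesic. The quantities $\gamma(\dot c,\dot c)$, $e^{2(\sigma+\alpha)}\dot y$, and $e^{2(\sigma-\alpha)}\dot z$ are constant. Therefore $e^{2(\sigma+\alpha)}\dot y^2$, $e^{2(\sigma-\alpha)}\dot z^2$, and $e^{2\eta}(\dot\tau^2-\dot x^2)$ are bounded. For $E:=e^{2\eta}\dot\tau>0$, the geodesic equation gives $\dot E=-\frac12(\partial_\tau\gamma)(\dot c,\dot c)\leq C/|\tau|$. Thus
\[
\frac{d(E^2)}{d\tau}=2e^{2\eta}\dot E\leq C|\tau|^{-2b-1},
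\]
and so $E\leq C|\tau|^{-b}$. It follows that $d\lambda/d\tau=e^{2\eta}/E\geq C^{-1}|\tau|^{-b}$, which is not integrable at $\tau=0$.
\end{proof}

\section{Collar extensions}\label{sec:collar}

\subsection{Collars along a Slow Path of Metrics}

We begin with the direct Lorentzian counterpart of the collars in \cite{MS,CCGP}. It says that, close to a big bang, the spatial geometry can be changed at will at almost no cost in the stress-energy tensor. That spatial curvature is negligible in this regime is familiar from the quasi-isotropic expansions of Lifshitz and Khalatnikov \cite{LK}.

\begin{lemma}[Timelike Collar]\label{lem:slow}
Let $\{g(s)\}_{s\in\R}$ be a smooth path of metrics on a closed $3$-manifold $\Sigma$. Assume that it is constant for $s\leq0$ and for $s\geq1$, and that $\tr_{g(s)}g'(s)=0$. There are $A,t_*>0$, depending only on the path, such that for every $t_o>0$ the metric
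\[
\gamma=-dt^2+t^{8/7}\,g\left(A^{-1}\log(t/t_o)\right)
\]
is strictly ordinary on $(0,t_*)\times\Sigma$.
\end{lemma}

\begin{proof}
The endomorphism $B:=\frac12g^{-1}g'$ is trace-free. The slices $\{t\}\times\Sigma$ have shape operator $t^{-1}(\frac47\operatorname{Id}+A^{-1}B)$ and constant mean curvature $\frac{12}{7t}$. The Raychaudhuri, Codazzi, and Gauss equations give
\begin{align*}
t^2\Ric(\partial_t,\partial_t)&=\tfrac{36}{49}-A^{-2}\tr B^2,\\
t^2\Ric(\partial_t,t^{-4/7}Y)&=t^{3/7}A^{-1}(\operatorname{div}_gB)(Y)\quad\text{for }Y\in T\Sigma,\\
t^2\Ric^\sharp|_{T\Sigma}&=\tfrac{20}{49}\operatorname{Id}+\tfrac57A^{-1}B+A^{-2}B'+t^{6/7}\Ric_g^\sharp.
\end{align*}
Hence, in orthonormal frames containing $\partial_t$, the tensor $t^2G$ converges uniformly to $\frac{8}{49}\operatorname{diag}(6,1,1,1)$ as $A\to\infty$ and $t\to0$. The limit is strictly ordinary, and this condition is open.
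\end{proof}

\subsection{Corrugated Collars}

The next collar needs a profile whose wavelength is comparable to $|\tau|$ as $\tau\nearrow0$.

\begin{lemma}[Corrugation Profiles]\label{lem:profile}
There are smooth functions $\Phi,\Psi$ of $(\tau,\xi)\in(-\infty,0)\times\R$ such that
\begin{align}\label{eq:profile}
\Phi_\xi^2+\Psi_{\xi\xi}=\tau^{-2}
\end{align}
and $|\partial_\tau^i\partial_\xi^l\Phi|+|\partial_\tau^i\partial_\xi^l\Psi|\leq C|\tau|^{-i-l}$ for $0\leq i+l\leq2$.
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty((-2,-\frac12))$ such that $\chi_j(\tau):=\chi(2^j\tau)$ satisfies $\sum_{j\in\mathbb Z}4^j\tau^2\chi_j^2=2$. To get such a $\chi$, start from a bump function which is positive on $[-\frac32,-\frac34]$ and normalize it, using that the sum is positive and invariant under $\tau\mapsto2\tau$. Set $\Phi:=\sum_j\chi_j\sin(2^j\xi)$. Then
\[
\Phi_\xi^2=\frac12\sum_{i,j,\pm}2^{i+j}\chi_i\chi_j\cos\left((2^i\pm2^j)\xi\right),
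\]
and the terms of frequency zero add up to $\tau^{-2}$. So \eqref{eq:profile} holds for
\[
\Psi:=\frac12\sum_{2^i\pm2^j\neq0}\frac{2^{i+j}}{(2^i\pm2^j)^2}\,\chi_i\chi_j\cos\left((2^i\pm2^j)\xi\right).
\]
The fractions are at most $2$. For each $\tau$, only the at most two indices with $\frac12<2^j|\tau|<2$ contribute. This gives the bounds.
\end{proof}

Let $\vartheta(\tau,x)\in[0,1]$ be a smooth cut-off function whose derivatives of order $i\leq2$ are bounded by $C|\tau|^{-i}$. Let $\delta(x)\in[-1,1]$ be smooth, with $\delta'$ compactly supported. Given $N\geq2$ and an arbitrary smooth function $\bar\eta(\tau,x)$, we put $k:=N^2$ and
\begin{align}\label{eq:corr}
\begin{split}
\sigma&=-k\log|\tau|,\\
\alpha&=\delta\sigma+5N\,\vartheta\,\Phi(\tau,Nx),\\
\eta&=k^2\bar\eta+25N^2\,\vartheta^2\,\Psi(\tau,Nx).
\end{split}
\end{align}

\begin{lemma}[Effect of the Corrugation]\label{lem:corr}
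Set $\ell:=1/\sigma_\tau=|\tau|/k$. If $\delta$ is not constant, assume that $|\tau|\leq N^{-2}$. Then the metric given by \eqref{eq:ansatz} and \eqref{eq:corr} satisfies
\begin{align*}
\ell^2D&=4+\err, & \ell^2P&=25\vartheta^2-\tau^2\Box\bar\eta-1-\delta^2+\err,\\
\ell^2Q&=2\delta+\err, & \ell^2G_\pm&=4k\left(|\tau|\bar\eta_\pm+\err\right).
\end{align*}
The errors are uniform in $(\tau,x)$ and do not depend on $\bar\eta$.
\end{lemma}

\begin{proof}
We have $\ell\sigma_\pm=1$ and $\ell^2\sigma_{\pm\pm}=\ell^2\Box\sigma=1/k$. By Lemma~\ref{lem:profile}, each derivative of $\vartheta\Phi(\tau,Nx)$ or $\vartheta^2\Psi(\tau,Nx)$ costs a factor $|\tau|^{-1}$. It costs an additional factor $N$ only when it falls on the argument $Nx$. Terms containing $\delta'$ or $\delta''$ are controlled by $|\tau\log|\tau||=\err$. Therefore
\begin{align*}
\ell\alpha_\tau&=\delta+\err,\\
\ell\alpha_x&=5\vartheta|\tau|\Phi_\xi+\err,\\
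\ell^2\Box\alpha&=\err,\\
\ell\eta_\pm&=k\left(|\tau|\bar\eta_\pm+\err\right),\\
\ell^2\Box\eta&=\tau^2\Box\bar\eta-25\vartheta^2\tau^2\Psi_{\xi\xi}+\err.
\end{align*}
Inserting this into Lemma~\ref{lem:G} gives the claims for $D$, $Q$, and $G_\pm$, as well as
\[
\ell^2P=-\tau^2\Box\bar\eta-1-\delta^2+25\vartheta^2\tau^2\left(\Psi_{\xi\xi}+\Phi_\xi^2\right)+\err.
\]
We conclude by \eqref{eq:profile}.
\end{proof}

The gain $25\vartheta^2$ in the transverse pressures is what allows $\Box\bar\eta$ to be positive, so that the lapse can blow up in finite conformal time. Since the corrugation preserves the area form, it does not enter $D$. Its cost in $G_\pm$ is outweighed by the growth of the lapse.

\subsection{Constructing the Two Collars}

The first collar will be the middle of the future complete universes. For $\tau<0$, let
\[
\nu:=\frac{|x|-1}{|\tau|}.
\]
Its level sets consist of straight lines through the \emph{corners} $(\tau,x)=(0,\pm1)$. They are spacelike for $\nu>1$.

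\begin{proposition}[Central Collar]\label{prop:central}
Let $\delta=1$ on $(-\infty,-\frac12]$, and let $\delta\equiv1$ or $\delta\equiv-1$ on $[\frac12,\infty)$. For all large $N$ there is a metric \eqref{eq:ansatz} on $\{-N^{-2}<\tau<0,\ \nu<5\}$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $G_\pm>0$ and $0<D,P_y,P_z<S/2$. In particular, the metric is ordinary.
\item The assumptions of Lemma~\ref{lem:complete} hold.
\item For $\nu\geq3$, one has $R=|\tau|^{-2k}$ and $\alpha=\delta\sigma$, and $\eta+20k^2\log|\tau|$ depends only on $\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\vartheta$ be a smooth function of $\nu$ with values in $[0,1]$, equal to $1$ for $\nu\leq2$ and to $0$ for $\nu\geq3$. Define the smooth function $h(\nu)$ by $h=0$ for $\nu\leq2$ and
\[
(\nu^2-1)h'(\nu)=-\int_2^\nu(1-\vartheta^2)\quad\text{for }\nu\geq2.
\]
We use \eqref{eq:corr} with $\bar\eta:=-20\log|\tau|+25h(\nu)$. Since $\tau^2\Box h=((\nu^2-1)h')'=\vartheta^2-1$, we get
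\[
\tau^2\Box\bar\eta=25\vartheta^2-5.
\]
Moreover, $|\tau|\bar\eta_\pm=20$ for $\nu\leq2$, while for $2\leq\nu<5$
\[
|\tau|\bar\eta_\pm\geq20-25(\nu+1)|h'|\geq20-25\,\frac{\nu-2}{\nu-1}>1.
\]
Up to errors $\err$, Lemma~\ref{lem:corr} now gives
\[
\ell^2D=4,\qquad \ell^2P_y=5-(1-\delta)^2\in[1,5],\qquad \ell^2P_z=5-(1+\delta)^2\in[1,5].
\]
It also gives $\ell^2G_\pm\geq3k$ for large $N$. This proves (i). Claim (ii), with $b=20k^2$, and Claim (iii) can be read off from \eqref{eq:corr}.
\end{proof}

The second collar grows out of a flat Friedmann universe.

\begin{proposition}[Collar with Friedmann Beginning]\label{prop:friedmann}
There is a strictly ordinary metric \eqref{eq:ansatz} on $\{-3<\tau<0,\ x\in\R\}$, with arbitrary periods for $y$ and $z$, in which all causal geodesics are future complete. Near $\tau=-3$ it takes the form
\[
-dt^2+a^2t^{8/7}(dx^2+dy^2+dz^2),\qquad 0<t<t_e,
\]
where $t=t(\tau)$, and where $a,t_e>0$ are constants independent of the periods.
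\end{proposition}

\begin{proof}
Let $\delta=0$. Let $\vartheta=\vartheta(\tau)$ vanish for $\tau\leq-\frac32$ and equal $1$ for $\tau\geq-1$. Fix a large $N$. Choose a smooth function $\ell>0$ on $(-3,0)$ with $\ell'\leq\frac34$, such that $\ell=\frac34(\tau+3)$ on some interval $(-3,\tau_a]$ and $\ell=|\tau|/k$ on $[-2,0)$. Let $\sigma(\tau)$ be the primitive of $1/\ell$ which equals $-k\log|\tau|$ on $[-2,0)$. Then
\[
\ell^2D=4-2\ell'\geq\tfrac52.
\]
Let $\eta_o(\tau)$ be the solution of
\[
\eta_o''=25k^2\vartheta^2\tau^{-2}-\sigma''-\tfrac32\sigma'^2
\]
that equals $\sigma$ on $(-3,\tau_a]$. This makes sense because $\sigma''=-\frac34\sigma'^2$ there. The function $\ell^{-2}$ is not integrable at $\tau=-3$. So for any $Z>0$ there is a smooth function $\zeta(\tau)$ which vanishes near $-3$ and satisfies $0\leq\zeta''\leq\frac14\ell^{-2}$ and $\zeta'=Z$ on $[\tau_a,0)$.

We set $k^2\bar\eta:=\eta_o+\zeta$ and define $\alpha$ and $\eta$ by \eqref{eq:corr}. For $\tau\leq-2$ we have $\alpha=0$, hence $Q=0$ and
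\[
\ell^2P=\tfrac12-\ell^2\zeta''\in\left[\tfrac14,\tfrac12\right],\qquad \ell^2(G_\pm-D)=4\ell\eta'+4\ell'-6.
\]
The last expression equals $1+4\ell\zeta'>0$ on $(-3,\tau_a]$, and it is positive on $[\tau_a,-2]$ if $Z$ is large.

For $\tau\geq-2$ we have $\tau^2\bar\eta''=25\vartheta^2-\frac32-\frac1k$, which is at least $23$ on $[-1,0)$. Thus $|\tau|\bar\eta'\geq1$ on $[-2,0)$ if $Z$ is large. Lemma~\ref{lem:corr} yields $\ell^2P=\frac12+\err$, $\ell^2Q=\err$, and $\ell^2G_\pm\geq3k>\ell^2D$. By Lemma~\ref{lem:crit}, the metric is strictly ordinary everywhere.

Causal curves satisfy $|dx|\leq d\tau$, so $\tau\to0$ along every future inextendible one. Lemma~\ref{lem:complete} applies with $b=\frac{47}{2}k^2-k$. Finally, near $\tau=-3$ the function $e^\eta=e^\sigma$ is a multiple of $(\tau+3)^{4/3}$, and hence a multiple of $t^{4/7}$ for $t:=\int_{-3}^\tau e^\sigma$.
\end{proof}

\section{Gluing methods}\label{sec:glue}

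Near its left corner, the central collar has $\alpha=\sigma$. We now continue it within this class until the $y$-circle shrinks to a point. Formulas \eqref{eq:product} are used throughout, in various conformal coordinates on the base. The model to which everything is glued consists of two crossing beams of radiation.

\begin{definition}[Neck, Profile]
Let $\beta>0$, and let $U(w)$ be a smooth function. The \emph{neck} with \emph{exponent} $\beta$ and \emph{profile} $U$ is the metric
\[
-V^\beta\,dw\,dV+(V-U(w))^2dy^2+dz^2\qquad\text{on }\{V>\max(0,U(w))\},
\]
with $\partial_w$ and $\partial_V$ future directed.
\end{definition}

In a neck we have $R=V-U$, $D=P_y=P_z=0$, and
\begin{align}\label{eq:neck}
R\,G(\partial_V,\partial_V)=\beta/V,\qquad R\,G(\partial_w,\partial_w)=U''.
\end{align}
So a neck is ordinary as soon as $U''>0$.

\begin{lemma}[Bending Lemma]\label{lem:bend}
Let $m\in\R$ and $n>0$, and let
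\begin{align}\label{eq:css}
\gamma=e^{2mX+2f(T)}(-dT^2+dX^2)+e^{2nX}r(T)^2dy^2+dz^2
\end{align}
be defined for $T$ near $T_0$. Assume that $r'>nr>0$, $G_\pm>0$, and $0<D<P_y<S/2$ at $T_0$. Then $f$ and $r$ can be redefined on $(T_0,\infty)$ so that $\gamma$ is smooth and ordinary, and so that a region $\{T\geq T_1\}$ is the part $\{U\leq\varepsilon V\}$ of a neck, for some $\varepsilon\in(0,1)$.

Here $V$ is a positive multiple of $e^{n(T+X)}$, and $w$ is an increasing function of $T-X$. The profile satisfies $U>0$, $U'<0$, and $U''>0$.
\end{lemma}

\begin{proof}
For any metric \eqref{eq:css}, one finds $D=r''/r-n^2$, $P_y=-f''$, and
\begin{align}\label{eq:Gcss}
G_\pm=2\left(\frac{r'}{r}\pm n\right)\bigl(f'\pm(m-n)\bigr)-D.
\end{align}
Let $\kappa(T)\in[0,1]$ be smooth, equal to $1$ for $T\leq T_0$ and to $0$ for $T\geq T_1$. With $D$ and $P_y$ denoting the original functions, solve
\[
r''=(n^2+\kappa D)r,\qquad f''=-\kappa P_y,
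\]
keeping the initial values at $T_0$. This multiplies $D$, $P_y$, and $P_z$ by $\kappa$. As $T_1\searrow T_0$, the oscillation of $r$, $r'$, and $f'$ on $[T_0,T_1]$ tends to zero. So by \eqref{eq:Gcss}, the new $G_\pm$ are at least $G_\pm(T_0)-o(1)$ on this interval. For $T_1$ close to $T_0$, we thus have $r'>nr>0$ and $G_\pm>0$ on $[T_0,T_1]$, and the metric is ordinary there by Lemma~\ref{lem:crit}.

For $T\geq T_1$, it follows that $r=c_1e^{nT}-c_2e^{-nT}$ with $c_1,c_2>0$. Also, $f'$ equals a constant $f_1$, and $f_1>|m-n|$ by \eqref{eq:Gcss}. Hence $G_\pm>0$ for all $T\geq T_1$. Put
\[
V:=c_1e^{n(T+X)},\qquad U:=c_2e^{-n(T-X)},\qquad\beta:=\frac{f_1+m-n}{n}>0.
\]
Then $R=V-U$. The base metric is a positive constant times
\[
-e^{(f_1-m)(T-X)}d(T-X)\cdot e^{(f_1+m)(T+X)}d(T+X).
\]
The second factor is a positive multiple of $V^\beta dV$, and the remaining factor defines $w$. Clearly $U>0$ and $U'<0$, while $U''>0$ by \eqref{eq:neck}. Finally, $U/V=(c_2/c_1)e^{-2nT}$.
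\end{proof}

The radiation in a neck would focus to a singularity at $R=0$. Pressure in the angular direction can turn it around instead, however large $\beta$ is.

\begin{lemma}[Caps]\label{lem:cap}
For every $\beta>0$ there is a smooth, ordinary metric on $\R\times\R^2\times\Sp^1$ of the form
\[
\gamma=e^{2T}\left(e^{2f(X)}(-dT^2+dX^2)+r(X)^2dy^2\right)+dz^2,
\]
where $(X,y)$ are polar coordinates on $\R^2$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item A region $\{X\geq X_1\}$ is the part $\{U\leq\varepsilon V\}$ of a neck with exponent $\beta$, for some $\varepsilon\in(0,1)$. Here $V$ and $U$ are positive multiples of $e^{T+X}$ and $e^{T-X}$, and the profile satisfies $U'>0$ and $U''>0$.
\item Every causal geodesic along which $T\to\infty$ is future complete.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a smooth, even function $\omega\geq0$, supported in some interval $(-X_1,X_1)$, with
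\[
\omega(0)>0,\qquad\int_0^\infty\omega\,dX=\beta,\qquad\int_0^\infty\omega\,e^X\sinh X\,dX<1.
\]
The last condition holds if $X_1$ is small. Solve
\[
r''=(1-\omega)r,\qquad f''=\omega,\qquad r(0)=f(0)=f'(0)=0,\qquad r'(0)=1.
\]
Then $r$ is odd, $f$ is even, and $r'(0)=e^{f(0)}$, so $\gamma$ is smooth at the axis $X=0$. As long as $r>0$, we have $r\leq\sinh X$ by Sturm comparison, and hence
\[
e^X(r'-r)=1-\int_0^Xe^Y\omega(Y)r(Y)\,dY>0.
\]
Therefore $r'>r>0$ for all $X>0$. Also $f'>0$ there. From \eqref{eq:product} we obtain
\[
D=P_y=\omega,\qquad P_z=0,\qquad G_\pm=2f'\left(\frac{r'}{r}\pm1\right)+\omega>D.
\]
Thus $\gamma$ is ordinary, by Lemma~\ref{lem:crit} off the axis and by continuity on it.

For $X\geq X_1$, we have $f=\beta X+\text{const}$ and $r=c_3e^X-c_4e^{-X}$ with $c_3,c_4>0$. Put $V:=c_3e^{T+X}$ and $U:=c_4e^{T-X}$. Then $R=V-U$, and the base metric is $-c_5(V/U)^\beta dU\,dV$ with $c_5>0$. Setting $dw:=c_5U^{-\beta}dU$ gives $U'=U^\beta/c_5$, which proves (i).

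For (ii), write $\gamma=\gamma_3+dz^2$. A causal geodesic of $\gamma$ projects to a causal geodesic $c(\lambda)$ of $\gamma_3$. Since $\mathcal L_{\partial_T}\gamma_3=2\gamma_3$, the function $-\gamma_3(\partial_T,\dot c)=e^{2T+2f}\dot T$ has the constant derivative $-\gamma_3(\dot c,\dot c)$. As $f\geq0$, the function $e^{2T}$ grows at most quadratically in $\lambda$.
\end{proof}

\begin{lemma}[Gluing Lemma]\label{lem:glue}
Let $w_1<w_2$. For $i=1,2$, let $U_i$ be a smooth function near $w_i$ with $U_i''>0$. Assume that $U_1(w_1)=U_2(w_2)$ and $U_1'(w_1)<0<U_2'(w_2)$. Then there is a smooth function $U$ with $U''>0$ which equals $U_1$ for $w\leq w_1$ and $U_2$ for $w\geq w_2$.
\end{lemma}

\begin{proof}
Consider the functions on $[w_1,w_2]$ which have positive derivative and continue $U_1'$ and $U_2'$ smoothly. They form a convex set. An element that stays near $U_1'(w_1)$ on most of the interval has negative integral, and one that stays near $U_2'(w_2)$ has positive integral. So some element has integral zero, and we take it as $U'$.
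\end{proof}

From now on, $u=\tau-x$ and $v=\tau+x$ are the null coordinates of the central collar. Its left corner is $(u,v)=(1,-1)$.

\begin{proposition}[Gluing the Central Collar to a Cap]\label{prop:end}
There are $v_o\in(-1-2N^{-2},-1)$, an increasing function $u_*\colon(v_o,-1)\to(1,\infty)$, and a smooth, ordinary metric of the form \eqref{eq:ansatz} over
\[
\mathcal L:=\{v_o<v<-1,\ 1<u\leq u_*(v)\}
\]
with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The metric agrees with the central collar near $u=1$.
\item The $y$-circles shrink to a smooth axis along $u=u_*(v)$.
\item Every causal geodesic starting over $\mathcal L$ is future complete.
\end{enumerate}
\end{proposition}

\begin{proof}
On $\{u>1,\ v<-1\}$, introduce coordinates by
\[
\tau=e^{-X}\sinh T,\qquad x+1=-e^{-X}\cosh T.
\]
Then $u=1+e^{T-X}$, $v=-1-e^{-T-X}$, and $-d\tau^2+dx^2=e^{-2X}(-dT^2+dX^2)$. For $T<0$ we have $\nu=-\coth T$. Let $T_0$ correspond to $\nu=4$. By Proposition~\ref{prop:central}(iii), the central collar has the form \eqref{eq:css} near $T_0$, with
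\[
n=2k,\qquad m=20k^2-1,\qquad r=|\sinh T|^{-n}.
\]
At $T_0$ we have $r'=4nr$. The change of coordinates multiplies $S,D,P_y,P_z$ by a common positive factor. Since $P_z=P_y-D$, the remaining assumptions of Lemma~\ref{lem:bend} follow from Proposition~\ref{prop:central}(i). We apply that lemma and call the result the \emph{bent collar}.

Take a cap whose neck has the same exponent $\beta$, and let $\varepsilon$ be the smaller of the two constants from Lemmas~\ref{lem:bend} and~\ref{lem:cap}. On each of the two pieces, we extend $w,U,V$ to the whole piece as functions of its own coordinates $T\pm X$.

Pick a value $w_1$ in the bent collar and let $U_o>0$ be the value of its profile there. The profile of the cap takes the value $U_o$ at some $w_2$. After translating the coordinate $w$ of the cap, we have $w_2>w_1$. Lemma~\ref{lem:glue} joins the two profiles, and $U\leq U_o$ on $[w_1,w_2]$ by convexity. We restrict everything to $V>V_o$, where $V_o>U_o/\varepsilon$ is large. We then use the bent collar for $w\leq w_1$, the neck with profile $U$ for $w_1\leq w\leq w_2$, and the cap for $w\geq w_2$. Both seams lie in $\{U<\varepsilon V\}$, so the result is smooth and ordinary.

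The function $V$ is a multiple of $|v+1|^{-n}$, so $V>V_o$ means $v_o<v<-1$, with $v_o$ as close to $-1$ as we like. For $w\leq w_1$, the coordinate $u$ is an increasing function of $w$. We extend it to all $w$ with positive derivative. Along the axis of the cap, $U/V$ is a constant larger than $\varepsilon$. Thus the axis lies in $\{w>w_2\}$ and is the graph of an increasing function $u_*$. This proves (i) and (ii).

Let $c$ be a future inextendible causal geodesic. Along $c$, the functions $u$ and $v$ do not decrease, and $u+v$ increases strictly. So $c$ leaves every compact set, which forces $v\to-1$, that is, $V\to\infty$. If $c$ reaches $\{w>w_2\}$, then it stays in the cap and $UV\to\infty$. In this case $T\to\infty$, and Lemma~\ref{lem:cap}(ii) applies.

Otherwise, $w$ remains in a compact interval. Then $c$ eventually stays in the neck, and $R=V-U\to\infty$. In the neck, \eqref{eq:neck} shows that the Hessian of $R$ on the base is $-U''dw^2-\beta V^{-1}dV^2\leq0$. With the conserved quantity $J=R^2\dot y$, we obtain
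\[
\ddot R\leq\frac{J^2\,\gamma(\nabla R,\nabla R)}{R^3}=\frac{4J^2U'(w)}{V^\beta R^3}\leq C.
\]
Hence $R$ cannot become infinite at a finite value of the affine parameter.
\end{proof}

\section{Main Results}\label{sec:main}

\begin{theorem}[Future Complete Closed Universes]\label{thm:complete}
Let $\Sigma$ be $\Sp^3$, a lens space, or $\Sp^2\times\Sp^1$. There is an ordinary, globally hyperbolic spacetime with Cauchy surface $\Sigma$ in which every causal geodesic is future complete. In particular, Conjecture~\ref{conj} is false.
\end{theorem}

\begin{proof}
In Proposition~\ref{prop:central}, choose $\delta=-1$ on $[\frac12,\infty)$ to obtain $\Sp^3$, and $\delta\equiv1$ to obtain $\Sp^2\times\Sp^1$. Let $\mathcal L$ and $v_o$ be as in Proposition~\ref{prop:end}. Near the right corner, the central collar for $\nu\geq3$ is the image of its left counterpart under $x\mapsto-x$, combined with $y\leftrightarrow z$ if $\delta=-1$ there. So the same construction applies at the right corner. It yields a metric over the mirror image $\mathcal R$ of $\mathcal L$ under $u\leftrightarrow v$. With $\tau_o:=\frac12(v_o+1)\in(-N^{-2},0)$, put
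\[
\mathcal C:=\{\tau_o<\tau<0,\ u\leq1,\ v\leq1\}.
\]
Using the central collar over $\mathcal C$, we get a smooth, ordinary spacetime $M'$ over $\mathcal L\cup\mathcal C\cup\mathcal R$. Along its future causal curves, $u$ and $v$ do not decrease and $u+v$ increases strictly.

We choose a smooth spacelike curve $\Gamma$ in the base which runs from the left axis to the right axis. In $\mathcal C$ it is the segment $\{\tau=\tau_o/2\}$, whose left endpoint is $(u,v)=(1,-1+\tau_o)$. From there we continue it, with $u$ increasing and $v$ decreasing, to a point $(u_*(v_1),v_1)$, where $v_o<v_1<-1+\tau_o$. We arrange that near the axis it is a level set of the coordinate $T$ of the cap. We proceed symmetrically on the right.

Over $\Gamma$ lies a smooth, closed, acausal, spacelike hypersurface $\Sigma$, which is a union of two solid tori. If the $y$-circle shrinks on the left and the $z$-circle on the right, then $\Sigma\cong\Sp^3$. If the $y$-circle shrinks at both ends, then $\Sigma\cong\Sp^2\times\Sp^1$.

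Let $p$ be a point over the future side of $\Gamma$. The set of points on or to the future side of $\Sigma$ with $u\leq u(p)$ and $v\leq v(p)$ is compact. Hence every past inextendible causal curve from $p$ meets $\Sigma$. The domain of dependence $M$ of $\Sigma$ in $M'$ is therefore a globally hyperbolic spacetime which contains the entire future side of $\Sigma$.

Let $c$ be a future inextendible causal geodesic in $M$. If it enters the region over $\mathcal L$ or $\mathcal R$, it is complete by Proposition~\ref{prop:end}(iii). Otherwise it stays over $\mathcal C$, where $\{\tau_o/2\leq\tau\leq\tau'\}$ is compact for each $\tau'<0$. Then $\tau\to0$ along $c$, and $c$ is complete by Proposition~\ref{prop:central}(ii) and Lemma~\ref{lem:complete}.

Finally, the translations in $y$ and $z$ are isometries of $M$, and they act on $\Sp^3$ in the standard way. Dividing by the finite cyclic subgroups that act freely gives all lens spaces.
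\end{proof}

\begin{remark}[The Matter Content]
In these spacetimes, $G$ is diagonalizable with $\rho>0$ everywhere, and $p_1+p_2+p_3-\rho=e^{-2\eta}(P_y+P_z-D)$. This vanishes in the necks and caps. Elsewhere it is non-negative and $\mathcal O(\rho/k)$. Given $\varepsilon>0$, we may therefore assume that $\rho\leq p_1+p_2+p_3\leq(1+\varepsilon)\rho$. So the stress-energy tensor is arbitrarily close to that of anisotropic radiation.
\end{remark}

\begin{theorem}[Infinite Lifetime with Prescribed Beginning]\label{thm:any}
Let $(\Sigma,g_o)$ be a closed, connected Riemannian $3$-manifold. There is a strictly ordinary, globally hyperbolic spacetime in which the past of some Cauchy surface is isometric to $((0,t_o)\times\Sigma,\,-dt^2+t^{8/7}g_o)$, and in which all causal geodesics through a certain non-empty open set are future complete.
\end{theorem}

\begin{proof}
We first construct a path of metrics. Take a chart in which $dV_{g_o}$ is the Euclidean volume form. In cylindrical coordinates $(\varrho,y,x^3)$, this form is $d(\varrho^2/2)\,dy\,dx^3$. In the half-plane with coordinates $(\varrho^2/2,x^3)$, introduce polar coordinates about an interior point. Let $z$ be the angle, and let $x$ be half the squared radius, shifted by a constant. This gives a region $W=(-L,L)\times\Sp^1\times\Sp^1\subset\Sigma$ near whose closure $dV_{g_o}=dx\,dy\,dz$.

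Near $\overline W$ we can thus write $dx^2+dy^2+dz^2=g_o(e^Y\cdot,\cdot)$, where $Y$ is self-adjoint and trace-free. Extend $Y|_W$ to $\Sigma$ by means of a cut-off function. Set $g(s):=g_o(e^{\kappa(s)Y}\cdot,\cdot)$, where $\kappa$ is smooth, $\kappa=0$ for $s\leq0$, and $\kappa=1$ for $s\geq1$. This path has fixed volume form. Let $A$ and $t_*$ be the constants which Lemma~\ref{lem:slow} assigns to it.

Next, take the metric of Proposition~\ref{prop:friedmann} and multiply it by $\mu^2$, where $\mu>0$ is small. Use $\mu t$ and $a\mu^{3/7}(\tau,x,y,z)$ as new coordinates, again denoted by $t$ and $(\tau,x,y,z)$, and let the new $y,z$ have period $2\pi$. The resulting metric $\gamma_\mu$ equals
\begin{align}\label{eq:overlap}
-dt^2+t^{8/7}(dx^2+dy^2+dz^2)
\end{align}
for $t<t_2:=\mu t_e$. Its causal curves satisfy $|dx|\leq d\tau$, and $\tau$ now ranges over an interval of length $3a\mu^{3/7}$. We fix $\mu$ so that this length is less than $L/3$ and $t_2\leq t_*$.

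Let $t_1:=t_2/2$, let $\tau_1$ be the corresponding value of $\tau$, and put $t_o:=e^{-A}t_1$. The collar of Lemma~\ref{lem:slow} equals $-dt^2+t^{8/7}g_o$ for $t\leq t_o$, and it equals \eqref{eq:overlap} on $[t_1,t_2)\times W$. Extend $t$ to a smooth function of $\tau$ with positive derivative, and set
\[
\mathcal D:=\{\tau>\tau_1,\ |x|+\tau-\tau_1<L\},\qquad M:=\bigl((0,t_2)\times\Sigma\bigr)\cup\mathcal D\subset(0,\infty)\times\Sigma.
\]
We equip $(0,t_2)\times\Sigma$ with the collar and $\mathcal D$ with $\gamma_\mu$. The two metrics agree on the overlap, so $M$ is a smooth, strictly ordinary spacetime.

Along past directed causal curves in $\mathcal D$, the function $|x|+\tau$ does not increase. Hence every past inextendible causal curve enters $(0,t_2)\times\Sigma$. Since $\Sigma$ is compact, it follows that $\{t_o\}\times\Sigma$ is a Cauchy surface. A future causal geodesic of $\gamma_\mu$ starting in $\mathcal D\cap\{|x|<L/3\}$ stays in $\{|x|<2L/3\}$, and therefore in $\mathcal D$. It is complete by Proposition~\ref{prop:friedmann}.
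\end{proof}

\begin{remark}[What Remains Open]
The corrugation is sustained by the difference $2Q$ of the two transverse pressures, which we prescribe. This freedom is absent in vacuum and for perfect fluids. Our results show that a proof of recollapse for a given matter model must use more than the energy conditions above. They do not decide the vacuum conjecture of \cite{BGT}.
\end{remark}

\section{Application to the Existence of Maximal Hypersurfaces}\label{sec:appl}

The stronger forms of the conjecture concern maximally extended spacetimes and predict a moment of largest expansion, that is, a maximal Cauchy surface \cite{MT,BGT}. We have not claimed that our spacetimes are inextendible. However, extending them does not help.

\begin{theorem}[Absence of Maximal Cauchy Surfaces]
Let $(M,\gamma)$ be a spacetime from Theorem~\ref{thm:complete} or Theorem~\ref{thm:any}. Let $(\widetilde M,\widetilde\gamma)$ be an ordinary, globally hyperbolic spacetime which contains $M$ and shares a Cauchy surface with it. Then $\widetilde M$ violates \eqref{eq:life}. Moreover, every smooth spacelike Cauchy surface of $\widetilde M$, with future unit normal $e_0$, has a point where its mean curvature $H=\operatorname{div}e_0$ is positive.
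\end{theorem}

\begin{proof}
A future complete timelike geodesic $c$ of $M$ is also one of $\widetilde M$. This proves the first claim.

Suppose that a Cauchy surface $\Sigma'$, with second fundamental form $K$, has $H\leq0$. By \eqref{eq:SEC}, the function $\mathcal V:=|K|^2+\Ric(e_0,e_0)$ is non-negative. If it vanished identically, then $G(e_0,e_0)=0$ on $\Sigma'$. The Dominant Energy Condition and the conservation theorem \cite[Section~4.3]{HE} would then force $G\equiv0$, which is false in $M$.

Hence $-\Delta_{\Sigma'}+\mathcal V$ is invertible on the compact manifold $\Sigma'$, and we can solve $-\Delta_{\Sigma'}\varphi+\mathcal V\varphi=1$. Moving $\Sigma'$ with normal speed $\varphi$ changes $H$ at the initial rate $-1$. So a nearby Cauchy surface has $H\leq-\varepsilon<0$. By Hawking's theorem \cite[Chapter~14, Theorem~55A]{ON}, future timelike curves starting on it have length at most $3/\varepsilon$. But $c$ eventually lies in the future of this surface and has infinite length there, a contradiction.
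\end{proof}

\end{document}
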